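# Diffusion law for continuous-time quantum walks on spatially correlated noisy lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time transport of a continuous-time quantum walk on a line whose hopping amplitudes switch at rate $\gamma$, synchronously within random domains of mean length $\ell$. We prove that the walk is diffusive for every $\gamma>0$ and finite $\ell$, and that the Gaussian profile emerges in a single realization of the noise. For percolation noise we find the diffusion constant up to absolute factors on the whole parameter plane. In units of the mean hopping, it is of order $\gamma\ell^2$, $\ell$ and $\gamma\ell$ in three successive regimes. For fast noise we obtain the exact prefactor at every $\ell$. We also show that memory effects coexist with diffusion when the domains are long.

*Introduction –* Continuous-time quantum walks (CTQWs) are a standard model of coherent transport on networks [1]. Links in a real network fluctuate, and random telegraph noise (RTN) in the hopping amplitudes is the simplest description of this [2].

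Rossi *et al.* [3] introduced domains of links that switch together. Their simulations, on 100 sites and up to time $20/\nu_0$, indicate that such correlations counteract localization and strengthen memory effects (see also the review [4]). They leave open what happens at long times and how the gain depends on the domain length.

Analytical work concerns other kinds of noise. Uncorrelated white noise is exactly solvable [5], colored on-site noise has been treated approximately [6], and a diffusion constant has recently been derived for spatially correlated phase kicks [7]. The closest rigorous results are those of Kang and Schenker [8] and Schenker [9], who proved diffusion of the noise-averaged density in a Markovian on-site potential. They require the fluctuations at any two sites to be uniformly distinguishable, which has no counterpart when domains can be arbitrarily long. Whether diffusion holds without averaging is posed as a conjecture in Ref. [9].

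Here we prove diffusion for the model of Ref. [3], without averaging, and obtain its dependence on both noise parameters. We build on Pillet's formula [10], the martingale method of Kipnis and Varadhan [11], and the variational formulas for nonreversible processes [12]. The new ingredients are trial operators adapted to the domain walls, a weighted inequality that replaces the spectral gap used in Ref. [8], and a two-walker argument for self-averaging. All proofs are in the Appendix.

*The model –* On the infinite line, let bond $j$ join sites $j$ and $j+1$, and let

$$H(t)=-\sum_j J_j(t)V_j,\qquad J_j=\nu_0+\nu g_j,\qquad V_j=|j\rangle\langle j+1|+|j+1\rangle\langle j|, \tag{1}$$

with $\nu_0,\nu>0$. Each site is independently a *wall* with probability $1-p>0$. The bonds between two consecutive walls form a domain. Its length is geometric with mean $\ell=1/(1-p)$, the infinite-lattice limit of $\bar L$ in Ref. [3].

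In each domain all $g_j$ equal a common *spin* $\pm1$. The spins are independent, stationary, and flip at rate $\gamma$. Percolation noise is the case $\nu=\nu_0$.

We write $\psi_t=U_t\psi_0$ for the state in one realization, $\mathbb E$ for the average over walls and spins, and $\bar\rho(t)=\Lambda_t\rho_0=\mathbb E\,U_t\rho_0U_t^\dagger$.

*Non-Markovianity of the dynamical map –* We use the Breuer-Laine-Piilo measure $\mathcal N$ [13]. It is the sum of all increases in time of $\frac12\mathrm{Tr}|\Lambda_t(\rho_1-\rho_2)|$, maximized over the initial pair of states.

*Diffusion vs localization –* Localization is measured in Ref. [3] by the inverse participation ratio $\mathcal I(t)=\sum_x\langle x|\bar\rho(t)|x\rangle^2$. We also use the position operator $X$ and, for $\psi_0=|0\rangle$, the diffusion constant

$$D=\lim_{t\to\infty}\frac{\mathrm{Tr}[\bar\rho(t)X^2]}{2t}. \tag{2}$$

*Results –* The first result fixes the long-time behavior for all parameters.

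**Theorem 1.** *For all $p<1$, $\gamma>0$ and $\nu>0$, the limit (2) exists and $0<D<\infty$. For every normalized $\psi_0$ and every real $\theta$,*

$$\lim_{t\to\infty}\mathbb E\left|\langle\psi_t|e^{i\theta X/\sqrt t}|\psi_t\rangle-e^{-D\theta^2}\right|=0. \tag{3}$$

The average in Eq. (3) stands outside the modulus. Hence the rescaled position distribution of a single realization converges in probability to a Gaussian. This is the analog for the present model of the conjecture in Ref. [9], with convergence in probability in place of almost sure convergence.

Since the limit law has no atoms, $\mathcal I(t)\le\max_x\langle x|\bar\rho(t)|x\rangle\to0$. The localization seen for slow noise is therefore always transient, even without spatial correlations.

Our main result quantifies the effect of the correlations.

**Theorem 2.** *For percolation noise, all $\gamma>0$ and all $\ell\ge1$,*

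$$\frac{\Phi}{29}\le D\le105\,\Phi,\qquad 
\Phi=\begin{cases}\gamma\ell^2,&\gamma\le\nu_0/\ell,\\ \nu_0\ell,&\nu_0/\ell\le\gamma\le\nu_0,\\ \gamma\ell,&\gamma\ge\nu_0.\end{cases} \tag{4}$$

For uncorrelated noise Eq. (4) gives $D\asymp\gamma$, where $\asymp$ means equality up to absolute factors. A classical walk on subcritical dynamical percolation has the same scaling for slow switching [14]. Correlations multiply $D$ by a factor of order $\ell^2$, $\nu_0\ell/\gamma$ and $\ell$ in the three regimes. They also open a plateau, spanning a factor $\ell$ in $\gamma$, on which the order of $D$ does not depend on the switching rate.

The three regimes can be read as follows.

- For slow noise the walker fills a cluster of size $\ell$ and waits a time $1/\gamma$ for a link to open.
- On the plateau it crosses a domain ballistically and is reflected at each wall with probability of order one.
- For fast noise the reflection probability falls to order $\nu_0/\gamma$.

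In the last regime we can compute the prefactor.

**Theorem 3.** *For all $p<1$ and $\nu,\gamma>0$, $D\ge\kappa(p)(\nu_0/\nu)^2\gamma\ell$, and the ratio of the two sides tends to 1 as $\gamma\to\infty$. Here*

$$\kappa(p)=\cfrac{2}{3-\cfrac{2\alpha_1}{1-\cfrac{\alpha_3}{1-\cfrac{\alpha_5}{1-\cdots}}}},\qquad \alpha_n=\frac{p^2(1-p^n)}{4(1-p^{n+2})}. \tag{5}$$

*The function $\kappa$ increases from $\kappa(0)=2/3$ to*

$$\kappa(1^-)=\frac{2K_0(1/2)}{K_0(1/2)+K_1(1/2)}\approx0.716, \tag{6}$$

*where $K_0$ and $K_1$ are modified Bessel functions.*

The value $2/3$ agrees with the uncorrelated white-noise solution [5]. For fast noise, then, correlations multiply $D$ by $\ell$ to within 8%.

Finally, diffusion does not require the dynamics to be memoryless.

**Proposition 4.** *If $\gamma<4\nu$ and $\Omega=\sqrt{16\nu^2-\gamma^2}$, then $\liminf_{\ell\to\infty}\mathcal N\ge(e^{\pi\gamma/\Omega}-1)^{-1}$.*

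The bound is the known value for a qubit dephased by RTN [15]. It arises because a long domain contains an effective qubit.

*Conclusions –* The enhancement of transport observed in Ref. [3] holds at infinite time and obeys the three-regime law (4). The resulting diffusion is self-averaging, and its rate is known exactly for fast noise.

We have not found the exact prefactors in the other two regimes, nor proved almost sure convergence in Eq. (3). We have also not proved that $\mathcal N$ grows monotonically with $\ell$. The proof of Theorem 2 is variational and uses no exact solution, so the method may extend to other graphs.

## Appendix

We set $\nu_0=1$. Constants $C$ may depend on $p,\nu,\gamma$ unless stated otherwise.

### A. Variational bounds

A configuration $\omega$ lists the walls and spins. Label each domain by its left wall $a$. Let $\sigma_a$ be its spin, $V^{(a)}$ the sum of its $V_j$, and $V=\sum_jV_j$. Let $\Delta_aA$ be the change of $A(\omega)$ when $\sigma_a$ flips.

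A matrix $A(\omega)$ is *covariant* if translating $\omega$ translates $A$. Such matrices form a Hilbert space with product $(A,A')=\mathbb E\langle0|A^\dagger A'|0\rangle$ and norm $\|A\|$. We write $\|\cdot\|_\infty$ for the operator norm and $\|\cdot\|_2$ for the norm of vectors.

Stationarity gives $\|A^\dagger\|=\|A\|$. Multiplication on either side by a covariant unitary therefore preserves the norm. The same holds for operators covariant up to a phase, such as $e^{ikX}$.

Define

$$\mathcal A=i[H,\cdot\,],\qquad S=-\gamma\sum_a\Delta_a,\qquad \mathcal L=\mathcal A-S.$$

The map $\mathcal A$ is bounded and anti-self-adjoint. The map $S$ is self-adjoint and equals $2\gamma n$ on terms of degree $n$ in the spins. Let $P$ be the average over spins at fixed walls and $Q=1-P$, so that $S\ge2\gamma Q$. The Markov property gives Pillet's formula $\mathbb E[U_t^\dagger A(\omega_t)U_t\,|\,\omega_0]=e^{t\mathcal L}A$.

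The velocity is $v=\mathcal AX=\sum_jJ_jc_j$, where $c_j=i|j+1\rangle\langle j|-i|j\rangle\langle j+1|$. For $\lambda>0$ put

$$S_\lambda=\lambda+S,\qquad u_\lambda=(\lambda-\mathcal L)^{-1}v,\qquad D_\lambda=(v,u_\lambda)=(u_\lambda,S_\lambda u_\lambda).$$

Pillet's formula gives $\|u_\lambda\|_\infty\le C/\lambda$. Section C shows that $D_\lambda\to D$ as $\lambda\to0$.

Call a Hermitian matrix *even* if it is real and *odd* if it is imaginary. The two classes are orthogonal, $S$ preserves them, $\mathcal A$ exchanges them, and $v$ is odd. Writing $u_\lambda=f+h$ with $f$ odd and $h$ even, we get

$$S_\lambda f-\mathcal Ah=v,\qquad S_\lambda h=\mathcal Af. \tag{7}$$

For odd $F$, and for even $G$ with $R=v+\mathcal AG$, Eq. (7) yields

$$(v,F)=(f,S_\lambda F)+(h,\mathcal AF),\qquad D_\lambda=(R,f)+(G,S_\lambda h).$$

Apply the Cauchy-Schwarz inequality, using $D_\lambda=(f,S_\lambda f)+(h,S_\lambda h)$. This gives

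$$\liminf_{\lambda\to0}D_\lambda\ge\frac{(v,F)^2}{(F,SF)+\|\mathcal AF\|^2/2\gamma}\qquad\text{if }P\mathcal AF=0, \tag{8}$$

$$D_\lambda\le\lambda\|G\|^2+(G,SG)+\|R\|^2/2\gamma\qquad\text{if }PR=0. \tag{9}$$

### B. Trial operators and proof of Theorem 2

In this section, bounds on $D$ are bounds on the lower and upper limits of $D_\lambda$. For diagonal $G$ we have $R=\sum_jJ_j(1+G_{j+1}-G_j)c_j$.

*Upper bound from clusters.* Let $\nu=1$, and let $-G_x$ be the number of consecutive open bonds immediately to the left of $x$. Then $R=0$.

Flipping the $n$th domain to the left of the origin changes $G_0$ only if the $n-1$ nearer domains are open. The change is then geometric with mean $2\ell$, so its second moment is at most $8\ell^2$. Hence

$$D\le(G,SG)=\frac\gamma2\sum_a\mathbb E(\Delta_aG_0)^2\le\frac\gamma2\sum_{n\ge1}2^{1-n}\,8\ell^2=8\gamma\ell^2. \tag{10}$$

*Upper bound from walls.* Fix an integer $1\le w\le\ell$. Call a wall *good* if both adjacent domains have at least $w$ bonds. For a good wall $a$, let $m_a$ be its distance from the previous good wall, and let $s_a$ be the spin on its left minus the spin on its right. Let $a(y)$ be the last good wall at or before $y$. Take

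$$G_x=\frac1{2w}\sum_{y=x-w}^{x+w-1}a(y)-x-\frac1{2\nu}\sum_{a\text{ good}}m_as_a\Big(1-\frac{|x-a|}w\Big)_+ .$$

This operator is covariant, and $\|G\|<\infty$ because $m_a$ has an exponential tail. Its increments satisfy

$$1+G_{j+1}-G_j=\sum_{a\text{ good}:\ a-w\le j<a+w}\frac{m_a}{2w}\Big(1\mp\frac{s_a}\nu\Big),$$

with the upper sign for $j<a$. The spin average of $J_j(1\mp s_a/\nu)$ is $1-1=0$, so $PR=0$.

Let $M=\mathbb E[m_0^2;\ 0\text{ is a good wall}]$. By stationarity, $M$ is at most twice the mean distance from the origin to the next good wall. A domain has at least $w$ bonds with probability $p^{w-1}\ge1/e$. Two such domains in a row therefore appear after at most $e+e^2$ domains on average. Wald's identity gives $M\le2(e+e^2)\ell\le21\ell$.

At most two good walls contribute at any site or bond. For $\nu=1$, the spin averages of $J_j^2(1\mp s_a)^2$ and $s_a^2$ both equal 2. Also $\sum_x(1-|x|/w)_+^2\le w$. Hence $\|R\|^2\le4M/w$ and $(G,SG)\le2\gamma Mw$, and

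$$D\le42\,\ell\Big(\gamma w+\frac1{\gamma w}\Big). \tag{11}$$

For any $\nu$, the choice $w=1$ shows that $D_\lambda$ is bounded for $\lambda\le1$. It also gives $D\le C(\gamma+1/\gamma)$ with $C$ independent of $\gamma$.

*Lower bounds.* For $F=\sum_jF_jc_j$, the nonzero entries of $\mathcal AF$ are

$$(\mathcal AF)_{xx}=2(J_xF_x-J_{x-1}F_{x-1}),\qquad(\mathcal AF)_{x\mp1,x\pm1}=J_xF_{x-1}-J_{x-1}F_x. \tag{12}$$

The choice $F_j=1$ has $P\mathcal AF=0$, $(v,F)=2$ and $\|\mathcal AF\|^2=12\nu^2/\ell$. Thus, for any $\nu$,

$$D\ge\frac{2\gamma\ell}{3\nu^2}. \tag{13}$$

Now let $\nu=1$ and $1\le w\le\ell$. Let $n_y$ count the walls among the sites $y,\dots,y+w$. Let $\zeta_y=\prod(1+\sigma_a)$, the product running over the $n_y+1$ domains that meet the bonds $y-1,\dots,y+w$. Put $\eta_y=\zeta_y/2$ if $n_y\ge1$, and $\eta_y=1$ otherwise. In both cases $J_j\eta_y=\zeta_y$ on all those bonds, and $P\zeta_y=1$.

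Choose $F_j=w^{-1}\sum_{y=j-w+1}^j\eta_y$. Then $(v,F)=2$. The entries (12) telescope to $2(\zeta_x-\zeta_{x-w})/w$ and $-(\zeta_x-\zeta_{x-w})/w$, so $P\mathcal AF=0$.

We have $P\zeta_y^2=2^{n_y+1}$. Also $P(\zeta_0\zeta_{-w})\ge2$, since the two products share a domain. Therefore

$$\|\mathcal AF\|^2=\frac6{w^2}\mathbb E(\zeta_0-\zeta_{-w})^2\le\frac{24}{w^2}\Big[\Big(1+\frac1\ell\Big)^{w+1}-1\Big]\le\frac{72}{w\ell}.$$

The last step uses convexity in $1/\ell\in[0,1/w]$ and $(1+1/w)^{w+1}\le4$.

For $n_0\ge1$, $P(\eta_0S\eta_0)=\frac\gamma2(n_0+1)2^{n_0}\le\gamma n_02^{n_0}$, and it vanishes for $n_0=0$. By convexity of the quadratic form,

$$(F,SF)\le2\gamma\,\mathbb E[n_02^{n_0}]=4\gamma\frac{w+1}\ell\Big(1+\frac1\ell\Big)^w\le\frac{22\gamma w}\ell .$$

Equation (8) now gives

$$D\ge\frac{2\ell}{11\gamma w+18/(\gamma w)}. \tag{14}$$

Theorem 2 follows regime by regime.

- For $\gamma\le1/\ell$, use (10), and (14) with $w=\lfloor\ell\rfloor\ge\ell/2$.
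- For $1/\ell\le\gamma\le1$, use (11) and (14) with $w=\lfloor1/\gamma\rfloor$, so that $1/2\le\gamma w\le1$.
- For $\gamma\ge1$, use (13), and (11) with $w=1$. ∎

### C. Existence of the diffusion constant

If $F$ does not depend on the spins, then $\mathcal AF=-i[V,F]+BF$, where $BF=-i\nu\sum_a\sigma_a[V^{(a)},F]$ has degree one.

Let $T\ge1$ be the least integer such that $-T$ and $-T+1$ are both walls. It has an exponential tail. Write $r_x=\langle x|F$ for the rows of $F$, and set $\|F\|_\pm^2=\mathbb E\,T^{\pm6}\|r_0\|_2^2$.

**Lemma 5.** *For odd, spin-independent $F$, we have $\|F\|_-\le C\|BF\|$ and $\|F\|_+^2\le C\|F\|_-^{3/2}\|F\|_\infty^{1/2}$, with $C$ independent of $\gamma$.*

*Proof.* Let $\beta_x=\sum_a\|\langle x|[V^{(a)},F]\|_2^2$, so that $\mathbb E\beta_x=\|BF\|^2/\nu^2$.

The domain at $b=-T$ is a single bond. Since $F$ is antisymmetric, row $b+1$ of $[V_b,F]$ is $r_b$ with one entry doubled. Thus $\|r_b\|_2^2\le\beta_{b+1}$, and likewise $\|r_{b+1}\|_2^2\le\beta_b$.

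The rows obey

$$r_{x+1}=r_xV-r_{x-1}+\langle x|[V,F].$$

The last term has norm at most $2\sqrt{\beta_x}$, because at most four domains contribute to any entry. The recurrence is solved by Chebyshev polynomials of the second kind in $V/2$, and the one of degree $n$ has norm at most $n+1$. Hence $\|r_0\|_2\le3T\sum_{x=-T}^0\sqrt{\beta_x}$. Summing over the values of $T$ gives

$$\|F\|_-^2\le9\sum_{n\ge1}n^{-4}(n+1)^2\,\mathbb E\beta_0 .$$

The second claim is Hölder's inequality, since all moments of $T$ are finite. ∎

Let $\lambda\le1$. Since $D_\lambda\le C$, we have $\|Qu_\lambda\|\le C$. The degree-one part of the second equation in (7) is

$$BPf=(\lambda+2\gamma)h^{(1)}-(\mathcal AQf)^{(1)}. \tag{15}$$

So $\|BPf\|\le C$, and Lemma 5 gives

$$\|Pf_\lambda\|_-\le C,\qquad\|Pf_\lambda\|_+\le C\lambda^{-1/4}. \tag{16}$$

In particular $\int_0^1\|f_\lambda\|^2d\lambda<\infty$.

Pair the first equation in (7) at $\lambda$ with $f_\mu$, and use the second at $\mu$:

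$$D_\mu=(u_\mu,Su_\lambda)+\lambda(f_\mu,f_\lambda)+\mu(h_\mu,h_\lambda). \tag{17}$$

Subtract the same identity with $\lambda$ and $\mu$ exchanged, and let $\mu\to\lambda$. This gives $dD_\lambda/d\lambda=\|h_\lambda\|^2-\|f_\lambda\|^2$. As $D_\lambda$ is bounded, $\|h_\lambda\|^2$ is also integrable. Therefore $D_\lambda$ has a limit $D$ as $\lambda\to0$, and $D>0$ by (13).

The function $\|u_\lambda\|^2$ is integrable. It is also nonincreasing, because its derivative is $-2(u_\lambda,(\lambda-\mathcal L)^{-1}u_\lambda)\le0$. Hence

$$\lambda\|u_\lambda\|^2\to0,\qquad(u_\lambda,Su_\lambda)\to D. \tag{18}$$

For $\mu\le\lambda\to0$, the last term of (17) vanishes by (18). The middle term is $O(\lambda^{3/4})$ by (16) and $|(F,F')|\le\|F\|_-\|F'\|_+$. Consequently

$$\big(u_\lambda-u_\mu,\,S(u_\lambda-u_\mu)\big)\to0. \tag{19}$$

To identify $D$ with (2), take $u=u_{1/t}$ and write $A(s)=U_s^\dagger A(\omega_s)U_s$. From $v=u/t-\mathcal Lu$,

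$$X(t)-X=\mathcal M(t)+u(0)-u(t)+\frac1t\int_0^tu(s)\,ds,$$

where $\mathcal M(s)=u(s)-u(0)-\int_0^s(\mathcal Lu)(s')\,ds'$ is a martingale. Its increments are orthogonal, and $\|\mathcal M(s+\epsilon)-\mathcal M(s)\|^2=2\epsilon(u,Su)+o(\epsilon)$. So $\|\mathcal M(t)\|^2=2t(u,Su)$.

The remaining terms have norm at most $3\|u\|=o(\sqrt t)$. Since $\mathrm{Tr}[\bar\rho(t)X^2]=\|X(t)-X\|^2$ for $\psi_0=|0\rangle$, Eq. (2) follows. ∎

### D. Gaussian profile in a single realization

By density we may take $\psi_0$ finitely supported.

**Lemma 6.** *(a) The kernel of $\mathcal L^\dagger$ consists of the multiples of the identity. (b) $t^{-1}\int_0^t\mathbb E\sum_x|\psi_s(x)|^4ds\to0$.*

*Proof.* An element $A$ of the kernel of $\mathcal L$ or $\mathcal L^\dagger$ has $(A,SA)=0$. It is thus spin-independent and commutes with $H$ for all values of the spins. So it commutes with the Lie algebra generated by the $V^{(a)}$.

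This algebra contains every $V_j$. Indeed, two adjacent one-bond domains exist almost surely. If $V'$ is the sum of the $V^{(a)}$ that meet bonds $j-1,j,j+1$, then $[V_j,[V_j,V']]=V_{j-1}+V_{j+1}$. Induction in both directions gives all bonds.

Now $e^{i\pi V_j/2}$ transposes two sites, up to phases. The moduli of the entries of $A$ are therefore invariant under finite permutations of the sites. As its rows are square summable, $A$ is diagonal. Commutation with the $V_j$ makes it scalar, and ergodicity makes the scalar nonrandom. This proves (a).

For (b), the triangle inequality in $\ell^4$ reduces us to $\psi_0=|0\rangle$. Consider two walkers in the same noise, with Hamiltonian $H\otimes1+1\otimes H$, generator $\mathcal L_2$, and product $(A,A')=\mathbb E\sum_x\langle0x|A^\dagger A'|0x\rangle$. The operator $\Pi=\sum_x|xx\rangle\langle xx|$ has norm 1, and

$$\mathbb E\sum_x|\psi_s(x)|^4=(\Pi,e^{s\mathcal L_2}\Pi).$$

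By the mean ergodic theorem it suffices to show that $\ker\mathcal L_2=0$. The permutation argument shows that an element of the kernel has the form $\sum_xA_x|xx\rangle\langle xx|$. Its commutator with $V_j\otimes1+1\otimes V_j$ has an entry $\pm A_j$ between $|j+1,j\rangle$ and $|jj\rangle$. So every $A_j$ vanishes. ∎

For a covariant family $(A_a)$ indexed by the walls, define

$$[\![A]\!]^2=\mathbb E\sum_a\|A_a|0\rangle\|_2^2=\mathbb E\big[\mathrm{Tr}\,A_0^\dagger A_0;\ 0\text{ is a wall}\big].$$

Unitary invariance gives, uniformly in $s$,

$$\mathbb E\|A\psi_s\|_2^2\le C\|A\|^2,\qquad\mathbb E\sum_a\|A_a\psi_s\|_2^2\le C[\![A]\!]^2. \tag{20}$$

Since $(A,SA)=\frac\gamma2[\![\Delta A]\!]^2$, Eqs. (18) and (19) show that $\Delta_au_\lambda$ converges in this norm to a Hermitian family $\xi_a$ with $\frac\gamma2[\![\xi]\!]^2=D$.

Call an operator *local* if it is banded and each row depends only on the walls and the $g_j$ within a fixed distance. Local operators are dense and invariant under $e^{-tS}$, so they form a core for $\mathcal L$. Approximating $u_{1/t}$, we can choose for each $t$ a local Hermitian $u$ with

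$$\|u\|=o(t^{1/2}),\qquad\|v+\mathcal Lu\|=o(t^{-1/2}),\qquad[\![\Delta u-\xi]\!]=o(1).$$

Put $k=\theta/\sqrt t$, $Y=X+u$, $Y^a=Y+\Delta_au$ and $Z=e^{ikY}$. Duhamel's formula gives

$$\Delta_aZ=ik\int_0^1e^{i\alpha kY^a}\Delta_au\;e^{i(1-\alpha)kY}d\alpha .$$

Applying it once more to the first exponential, we find

$$\begin{aligned}\mathcal LZ={}&ik\int_0^1e^{i\alpha kY}(v+\mathcal Lu)e^{i(1-\alpha)kY}d\alpha\\&-\gamma k^2\sum_a\iint_{\alpha,\beta\ge0,\ \alpha+\beta\le1}e^{i\alpha kY^a}\Delta_au\;e^{i\beta kY}\Delta_au\;e^{i(1-\alpha-\beta)kY}d\alpha\,d\beta .\end{aligned}$$

The sum converges because $u$ is local. The first line has norm $o(1/t)$.

For $|\alpha|\le1$ we have $\|e^{i\alpha kY}-e^{i\alpha kX}\|\le|k|\,\|u\|\to0$. So $e^{i\alpha kY}\to1$ strongly, in probability. The same holds for $Y^0$, because a flip preserves the measure. By dominated convergence, $(e^{i\alpha kY}-1)\xi_0\to0$ in mean-square Hilbert-Schmidt norm.

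By covariance, we may therefore replace $\Delta_au$ by $\xi_a$, and $Y$ and $Y^a$ in the adjacent exponentials by the number $a$. The error is $o(1)$ in $[\![\cdot]\!]$. Write $\langle A\rangle_s=\langle\psi_s|A(\omega_s)|\psi_s\rangle$. Then (20) and the Cauchy-Schwarz inequality give

$$\Delta_aZ=ik\big(e^{ika}\xi_a+o(1)\big),\qquad\langle\mathcal LZ\rangle_s=-\frac{\gamma k^2}2\sum_ae^{ika}\langle\xi_a^2\rangle_s+o(1/t). \tag{21}$$

Here and below, errors in $\langle\cdot\rangle_s$ are in mean absolute value, uniformly in $s$.

Fix $\epsilon>0$. Choose a local Hermitian family $\tilde\xi_a$, supported within a fixed distance of $a$, with $[\![\xi-\tilde\xi]\!]\le\epsilon$. The local operator $\Gamma=\frac\gamma2\sum_a\tilde\xi_a^2$ has $(1,\Gamma)=D+O(\epsilon)$. By Lemma 6(a), there is a local $b$ with $\|\Gamma-D-\mathcal Lb\|=O(\epsilon)$.

At fixed $\epsilon$, locality gives

$$\frac\gamma2\sum_ae^{ika}\tilde\xi_a^2=e^{ikX}\Gamma+O(k),\qquad e^{ikX}\mathcal Lb=\mathcal L(e^{ikX}b)+O(k).$$

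Thus $Z'=Z+k^2e^{ikX}b$ satisfies $\|Z'-e^{ikX}\|\to0$ and

$$\langle\mathcal LZ'\rangle_s=-Dk^2\langle Z'\rangle_s+\frac{O(\epsilon)+o(1)}t .$$

By Dynkin's formula, $\langle Z'\rangle_s-\langle Z'\rangle_0-\int_0^s\langle\mathcal LZ'\rangle_{s'}ds'$ is a martingale. By (20) and (21), its variance at time $t$ is

$$\gamma\int_0^t\mathbb E\sum_a|\langle\Delta_aZ'\rangle_s|^2ds\le\frac{C_\epsilon}t\int_0^t\mathbb E\sum_x|\psi_s(x)|^4ds+O(\epsilon^2)+o(1).$$

The first term on the right vanishes by Lemma 6(b). Since $\langle Z'\rangle_0\to1$, Gronwall's inequality gives $\limsup_t\mathbb E|\langle Z'\rangle_t-e^{-D\theta^2}|=O(\epsilon)$. Letting $\epsilon\to0$ proves Eq. (3) and completes the proof of Theorem 1. ∎

### E. Proof of Theorem 3

Let $\mathcal D$ be the supremum of $2(v,F)-\frac12\|BF\|^2$ over nonrandom odd $F$. Such $F$ are translation invariant, so $SF=0$ and $\mathcal AF=BF$. Equation (8) gives $D\ge\gamma\mathcal D$.

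*The bound is attained as $\gamma\to\infty$.* Constants are now independent of $\gamma\ge1$. For each $\gamma$, choose $\lambda\le1/\gamma$ with $|D_\lambda-D|\le1$, and set $F_\gamma=Pf/\gamma$. Since $D\le C\gamma$, both $\|Qu_\lambda\|$ and $\lambda\|h\|$ are bounded.

The degree-zero part of the second equation in (7), together with (15), gives

$$\|[V,F_\gamma]\|=O(1/\gamma),\qquad BF_\gamma=2h^{(1)}+O(1/\gamma).$$

Moreover $D_\lambda/\gamma=(v,F_\gamma)+O(1/\gamma)$ and $D_\lambda/\gamma\ge2\|h^{(1)}\|^2$. Hence

$$D/\gamma\le2(v,F_\gamma)-\tfrac12\|BF_\gamma\|^2+O(1/\gamma). \tag{22}$$

By Lemma 5, $F_\gamma$ is bounded in $\|\cdot\|_-$. Take a weak limit $F$ along a sequence realizing $\limsup D/\gamma$. Each matrix entry converges weakly in $L^1$. Therefore $[V,F]=0$, $(v,F_\gamma)\to(v,F)$ and $\|BF\|\le\liminf\|BF_\gamma\|$.

It remains to show that $F$ is nonrandom. Its rows are square summable almost surely. For almost every $k$, the sequence $\hat r_x=\sum_yF_{xy}e^{-ik(y-x)}$ is stationary in $x$. The relation $[V,F]=0$ reads

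$$\hat r_{x+1}-\hat r_x=e^{2ik}(\hat r_x-\hat r_{x-1}).$$

The shift of the walls is mixing, so it has no eigenvalue $e^{2ik}\ne1$. Thus $\hat r_x$ is independent of $x$, and by ergodicity it is nonrandom. Equation (22) now gives $\limsup D/\gamma\le\mathcal D$.

*Evaluation of $\mathcal D$.* Write $F_{xy}=i\varphi_{x-y}$ with $\varphi_{-n}=-\varphi_n$ real. Then $(v,F)=2\varphi_1$, and for $n=x-y$,

$$(BF)_{xy}=\nu\big[\varphi_{n+1}(g_x-g_{y-1})+\varphi_{n-1}(g_{x-1}-g_y)\big].$$

Using $\mathbb E\,g_xg_y=p^{|x-y|}$, we obtain

$$\|BF\|^2=4\nu^2\Big[(1-p)\varphi_1^2+2\sum_{n\ge1}(1-p^n)\big(\varphi_n^2+p\,\varphi_n\varphi_{n+2}\big)\Big].$$

The even indices decouple and vanish at the maximum. On the odd indices the bracket is a tridiagonal form. Its diagonal is $3(1-p),\,2(1-p^3),\,2(1-p^5),\dots$ and its off-diagonal is $p(1-p),\,p(1-p^3),\dots$

Thus $\nu^2\mathcal D$ is twice the corner entry of the inverse matrix. Successive elimination gives $\mathcal D=\kappa(p)\ell/\nu^2$, with $\kappa$ as in Eq. (5).

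*The limit $p\to1$.* Each coefficient

$$\alpha_n=\frac14\Big[1-\frac{1+p}{1+p+\dots+p^{n+1}}\Big]$$

is below $1/4$ and increases with $p$. The convergents of (5) therefore increase both with depth and with $p$, and the two limits can be exchanged. This gives $2/\kappa(1^-)=3-\tau$, where

$$\tau=\cfrac{1^2}{6-\cfrac{3^2}{10-\cfrac{5^2}{14-\cdots}}}.$$

This fraction belongs to the recurrence $(2m+1)(2y_m-y_{m+1})=(2m-1)y_{m-1}$. By Pincherle's theorem [16], $\tau=y_1/y_0$ for any nonzero solution that is asymptotically negligible relative to another solution.

The solution with initial values $0,1$ is increasing. A solution tending to zero is

$$y_m=\int_0^\infty e^{-z}z^{m-1/2}(1+z)^{-m-1/2}dz,$$

as one checks by integrating the derivative of $e^{-z}z^{m-1/2}(1+z)^{-m-1/2}$. The substitution $2z=\cosh\vartheta-1$ gives $y_0=e^{1/2}K_0(1/2)$. After an integration by parts it also gives $y_0-y_1=e^{1/2}[K_1(1/2)-K_0(1/2)]$. Equation (6) follows. ∎

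### F. Proof of Proposition 4

Let $\chi_\pm=(2n)^{-1/2}\sum_{x=1}^{2n}(\pm1)^x|x\rangle$. With probability at least $1-2n/\ell$, none of these sites is a wall. In that case $H\chi_\pm=\mp2J_0(t)\chi_\pm+O(n^{-1/2})$, so

$$U_t\chi_\pm=e^{\pm2i\int_0^tJ_0\,ds}\chi_\pm+O(tn^{-1/2}).$$

The trace distance between the evolved states $(\chi_+\pm\chi_-)/\sqrt2$ therefore equals, up to $O(tn^{-1/2}+n/\ell)$,

$$\Big|\mathbb E\,e^{4i\nu\int_0^tg_0\,ds}\Big|=e^{-\gamma t}\Big|\cos\Omega t+\frac\gamma\Omega\sin\Omega t\Big| .$$

The right side is the standard RTN dephasing factor [15]. For each $m\ge1$ it rises from zero to $e^{-m\pi\gamma/\Omega}$ at $t=m\pi/\Omega$. Keep finitely many of these revivals, let $\ell\to\infty$ and then $n\to\infty$, and finally sum over $m$. ∎
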